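\documentclass[oneside, a4paper, 10pt]{article}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[left=2cm,right=2cm,top=3cm,bottom=3cm,a4paper]{geometry}
\usepackage[colorlinks=true, linkcolor=black, citecolor=black]{hyperref}

\newcommand{\cok}{\operatorname{cok}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\GSp}{\operatorname{GSp}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Prob}{\operatorname{Prob}}
\newcommand{\M}{\operatorname{M}}
\newcommand{\ex}{\operatorname{ex}}
\newcommand{\tors}{\mathrm{tors}}
\newcommand{\dTV}{d_{\mathrm{TV}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}
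\newcommand{\cR}{\mathcal{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title{\large\textbf{COKERNELS OF MULTIVARIATE POLYNOMIALS OF RANDOM $p$-ADIC MATRICES}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\vspace{-15mm}

\begin{abstract}
A polynomial $P \in \Z_p[t_1, \dots, t_k]$ and a matrix $A \in \M_n(\Z_p)$ define an operator on $(\Z_p^n)^{\otimes k}$. For Haar-random $A$ and arbitrary $P$, we determine the asymptotic distribution of its cokernel: the multiplicities of the cyclic summands are the values at $n$ of random polynomials whose law does not depend on $n$. The result holds jointly for several polynomials and matrices, on exterior and symmetric powers, and for symplectic similitudes. We also characterize the polynomials for which the cokernel itself converges in distribution. The limits can have infinite moments. As an application, we obtain laws of Cohen--Lenstra type for the \'etale cohomology of hyperelliptic Jacobians over large finite fields in every degree. In particular, for odd $p$ the $p$-part of the Brauer group has a limiting distribution, and its $p$-torsion has average size $\prod_{i \geq 1}(1-p^{-i})^{-1}$.
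\end{abstract}

%---------------------------------------------------------------
\section{Introduction} \label{Sec1}

Let $p$ be a prime. Friedman and Washington \cite{FW89} showed that the cokernel of a large Haar-random matrix over $\Z_p$ follows the Cohen--Lenstra distribution. Their motivation came from curves over finite fields, where the $p$-part of the class group is the cokernel of $F-I$ for the Frobenius $F$ on the Tate module. Cheong and Huang \cite{CH21} and Cheong and Kaplan \cite{CK22} considered other polynomials of a random matrix, and Lee settled their conjecture as follows.

\begin{proposition} \label{prop11}
(\cite[Theorem 1.2]{Lee23}) Suppose that the monic polynomials $P_1, \dots, P_r \in \Z_p[t]$ are irreducible and pairwise distinct modulo $p$. For Haar-random $A \in \M_n(\Z_p)$, the modules $\cok(P_j(A))$ converge jointly as $n \to \infty$ to independent Cohen--Lenstra distributed modules over the rings $\Z_p[t]/(P_j)$.
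\end{proposition}

Polynomials in one variable are now well understood. Cheong and Yu \cite{CY23} treated every monic polynomial and a large class of matrices with independent entries, using the moment method of Wood \cite{Woo19} and Sawin and Wood \cite{SW22}. Shen and Van Peski \cite{SVP26} and Shen \cite{She26} used this to obtain the limiting eigenvalue correlations in fixed extensions of $\Q_p$. Lipnowski, Sawin and Tsimerman \cite{LST20} determined the limit of $\cok(F-I)$ for symplectic similitudes. Each of these limits involves only the eigenvalues in finitely many residue classes, and geometrically they concern the first cohomology group of a curve.

Higher cohomology leads to polynomials in several variables. For a Jacobian over $\F_q$, the $p$-part of the Brauer group is the torsion of $\cok(\Lambda^2 F - q)$. For a product of two curves it is the torsion of $\cok(F \otimes F' - q)$. These cokernels depend on algebraic relations among all the eigenvalues, whose degrees are unbounded and which are related to each other by Galois conjugation. Moreover, the moment method is not available, because the moments of the limit are already infinite in the simplest case (Example \ref{ex33}). We are not aware of an earlier limit theorem for such groups.

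Our first main theorem covers every polynomial in any number of variables. For $P \in \Z_p[t_1, \dots, t_k]$ and $A \in \M_n(\Z_p)$, let $P[A]$ be the operator on $(\Z_p^n)^{\otimes k}$ obtained by letting $t_i$ act as $A$ on the $i$-th factor. Let $K$ be the $\Q$-vector space with basis $[\Z_p], [\Z/p], [\Z/p^2], \dots$. A finitely generated $\Z_p$-module $M$ is determined by the element $[M] \in K$ which records the multiplicities of its cyclic summands. We write $K[x]$ for the polynomials with coefficients in $K$ and $\dTV$ for the total variation distance.

\begin{theorem} \label{thm12}
(Theorem \ref{mainthm1}) For every $P \in \Z_p[t_1, \dots, t_k]$ there is a random polynomial $Y_P \in K[x]$ of degree at most $k$ such that, for Haar-random $A \in \M_n(\Z_p)$,
\begin{equation*}
\lim_{n \to \infty} \dTV \big( [\cok P[A]], \, Y_P(n) \big) = 0.
\end{equation*}
The same holds jointly for finitely many polynomials, for several independent matrices, on exterior and symmetric powers, and (for odd $p$) for random symplectic similitudes with a given multiplier.
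\end{theorem}

We construct $Y_P$ explicitly from a sequence of independent random matrices. For instance, the cokernel of $A^p \otimes I - I \otimes A$ is $(\Z/p)^n$ up to a correction which converges in distribution. The second main theorem says that the Frobenius map and its iterates are the only obstruction to an ordinary limit law.

\begin{theorem} \label{thm13}
(Theorem \ref{mainthm2}) The module $\cok P[A]$ fails to converge in distribution if and only if the reduction of $P$ modulo $p$ vanishes identically on a nonconstant curve $z \mapsto (f_1(z), \dots, f_k(z))$ in which each $f_i$ is either a constant in $\overline{\F}_p$ or a power $z^{p^{e}}$ with $e \geq 0$.
\end{theorem}

For the arithmetic application, let $p$ be odd and $m \in \Z_p^{\times}$. Let $C$ and $C'$ be independent random hyperelliptic curves of genus $g$ over $\F_q$, as in Section \ref{Sec4}, and let $J$ be the Jacobian of $C$. We first let $q \to \infty$ with $q \to m$ in $\Z_p$, and then let $g \to \infty$.

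\begin{theorem} \label{thm14}
(Theorems \ref{mainthm3} and \ref{mainthm4}) In this limit, the following hold.
\begin{enumerate}
\item The groups $\Br(J)[p^{\infty}]$ and $\Br(C \times C')[p^{\infty}]$ converge in distribution.
\item The average size of $\Br(J)[p]$ tends to $\prod_{i=1}^{\infty}(1-p^{-i})^{-1}$. Under the limiting distribution, this size has infinite moments of every order greater than $1$.
\item The difference $[H^4(J, \Z_p(2))_{\tors}] - g\,[\Pic^0(C)[p^{\infty}]] \in K$ converges in distribution.
\end{enumerate}
\end{theorem}

Theorem \ref{mainthm3} treats all cohomological degrees, and we also compute the probabilities that the two groups in (1) vanish. For the Brauer group of an individual abelian variety over a finite field, see Zarhin \cite{Zar82}.

The proof starts from the decomposition of $A$ according to the irreducible factors of its characteristic polynomial modulo $p$. The asymptotic independence of the blocks of bounded degree is known from the theory of cycle indices \cite{Ful99, FNP05} and from its $p$-adic versions \cite{EJV11, CH21, SVP26}. The main new point concerns the remaining blocks. We show that, with high probability, all tuples of their eigenvalues simultaneously behave like generic points which remember only the short Frobenius relations within the tuple. This holds to full $p$-adic precision. Here we treat Teichm\"uller digits as independent variables, in the spirit of Buium's $p$-jets \cite{Bui95}. Counting the tuples with prescribed short relations then gives a polynomial in $n$.

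Our results have two limitations. We work with Haar measure and do not prove universality for other distributions of the entries. Also, Theorem \ref{thm14} takes $q \to \infty$ first, so it says nothing about a fixed finite field.

%---------------------------------------------------------------
\section{Joint distribution of the cokernels of multivariate polynomials} \label{Sec2}

We treat two models at the same time.
\begin{itemize}
\item[(M)] The prime $p$ is arbitrary, $\cG_n = \M_n(\Z_p)$, $\Gamma_n = \GL_n$ and $\rho = 1$.
\item[(S)] The prime $p$ is odd, $\cG_n = \GSp_{2n}^{(m)}(\Z_p)$ is the set of symplectic similitudes with a fixed multiplier $m \in \Z_p^{\times}$, $\Gamma_n = \Sp_{2n}$ and $\rho = 2$.
\end{itemize}
In both cases $\cG_n$ acts on $V = \Z_p^{\rho n}$ and has a Haar probability measure. Fix $l \geq 1$, and let $\mathbf{A} = (A_1, \dots, A_l)$ consist of independent Haar-random elements of $\cG_n$. We call the indices $1, \dots, l$ \emph{colours}.

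A \emph{tensor datum} $T$ consists of
\begin{itemize}
\item functors $\cF_1^{k_1}, \dots, \cF_s^{k_s}$, where each $\cF_i$ is $\Lambda$ or $\Sym$ and $k_i \geq 1$;
\item colours $c_1, \dots, c_s$;
\item a polynomial $P$ over $\Z_p$ in $s$ groups of variables, of sizes $k_1, \dots, k_s$, which is symmetric in each group.
\end{itemize}
Its \emph{order} is $k = k_1 + \dots + k_s$. Let the $r$-th elementary symmetric polynomial of the $i$-th group act on $\cF_i^{k_i}V$ as the coefficient of $u^r$ in $\cF_i^{k_i}(I + uA_{c_i})$. This defines an operator $P[\mathbf{A}]$ on $\bigotimes_i \cF_i^{k_i}V$, whose cokernel we denote by $\cok_T(\mathbf{A})$. The operator in the introduction is the case $l = k_1 = \dots = k_s = 1$.

The notation $[M] \in K$ will be used for finitely generated modules over any discrete valuation ring with uniformizer $p$. It is compatible with extensions of such rings.

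\begin{theorem} \label{mainthm1}
In each model there are random polynomials $Y_T \in K[x]$, indexed by the tensor data and defined on one probability space, such that $\deg Y_T$ is at most the order of $T$ and
\begin{equation*}
\lim_{n \to \infty} \dTV \Big( \big([\cok_{T_i}(\mathbf{A})]\big)_{1 \leq i \leq r}, \, \big(Y_{T_i}(n)\big)_{1 \leq i \leq r} \Big) = 0
\end{equation*}
for all $T_1, \dots, T_r$. More precisely, $\Prob(Y_T \neq Y_T^{(D)}) \to 0$ as $D \to \infty$ for the explicit polynomials $Y_T^{(D)}$ of (\ref{eqY}).
\end{theorem}

%---------------------------------------------------------------
\subsection{Some lemmas} \label{Sub21}

For $A \in \cG_n$ we define a monic polynomial $\Psi_A \in \F_p[y]$ of degree $n$. In (M), it is the characteristic polynomial of the reduction $\overline{A}$. In (S), it is determined by $\det(t - \overline{A}) = t^n \Psi_A(t + m/t)$.

The letter $\phi$ always denotes a monic irreducible polynomial in $\F_p[y]$, and we write $d = \deg \phi$ and $Q = p^d$. In (S), we call $\phi$ \emph{split}, \emph{inert} or \emph{ramified} according as $y^2 - 4m$ is a nonzero square, a nonsquare or zero in $\F_p[y]/(\phi)$. A ramified $\phi$ has $d \leq 2$. In (M), every $\phi$ is called split. Put $\tau = Q^{-1}$, $-Q^{-1}$, $Q^{-2}$ in the three cases respectively, and define
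\begin{equation} \label{eqW}
w_{\phi}(a) := \frac{Q^{-a}}{\prod_{i=1}^{a}(1-\tau^i)}, \qquad
W_{\phi}(u) := \sum_{a \geq 0} w_{\phi}(a)u^a = \prod_{i \geq 0} (1 - uQ^{-1}\tau^i)^{-1}.
\end{equation}
The last equality is Euler's identity. For $f = \prod \phi^{a_{\phi}}$, write $w(f) = \prod w_{\phi}(a_{\phi})$. Finally, let $\eta_n = \prod_{i=1}^n (1-p^{-i})$ in (M) and $\eta_n = 1$ in (S), and let
$$
\cG_{\phi, a} := \{ B \in \cG_{da} : \Psi_B = \phi^a \}
$$
with its normalized Haar measure. The first two lemmas are forms of the cycle index. We include proofs in order to cover both models.

\begin{lemma} \label{lem22}
Let $f = \prod \phi^{a_{\phi}}$ have degree $n$. Then $\Prob(\Psi_A = f) = \eta_n w(f)$. Conditioned on this event, $A$ has the law of $h (\bigoplus_{\phi} B_{\phi}) h^{-1}$, where $h \in \Gamma_n(\Z_p)$ and the $B_{\phi} \in \cG_{\phi, a_{\phi}}$ are Haar-random and independent.
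\end{lemma}

\begin{proof}
Apply Hensel's lemma to $A$ in (M), and to the self-adjoint operator $A + mA^{-1}$ in (S). This gives a canonical decomposition $V = \bigoplus V_{\phi}$, orthogonal in (S), in which $V_\phi$ has rank $\rho d a_{\phi}$. The same is true modulo $p^N$. The group $\Gamma_n(\Z/p^N)$ is transitive on the decompositions with these ranks. Therefore, modulo $p^N$, the map $(h, (B_{\phi})) \mapsto h(\bigoplus B_{\phi})h^{-1}$ is onto $\{\Psi_A = f\}$ and all of its fibres have size $\prod |\Gamma_{da_{\phi}}(\Z/p^N)|$. This proves the second assertion. Taking $N=1$, the first assertion is reduced to
\begin{equation} \label{eqw}
\frac{| \cG_{\phi, a} \bmod p |}{|\Gamma_{da}(\F_p)|} = w_{\phi}(a).
\end{equation}

The semisimple parts of the elements of $\cG_{\phi,a} \bmod p$ form one orbit under $\Gamma_{da}(\F_p)$. In (M) this is clear, and the centralizer is $Z = \GL_a(\F_Q)$. In (S), the semisimple part generates the algebra $\F_Q \times \F_Q$, $\F_{Q^2}$ or $\F_Q$, with an involution whose fixed field is $\F_Q$. The symplectic form is the trace of a nondegenerate skew-Hermitian form over this algebra, of rank $a$, $a$ or $2a$. Such a form exists and is unique up to isometry, and its isometry group is $Z = \GL_a(\F_Q)$, $\mathrm{U}_a(\F_Q)$ or $\Sp_{2a}(\F_Q)$.

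The number of choices for the nilpotent or unipotent part is the square of the $p$-part $|Z|_p$ of $|Z|$, by Steinberg's theorem \cite[Theorem 6.6.1]{Car85}. Hence the left side of (\ref{eqw}) is $|Z|_p^2/|Z|$, which equals $w_{\phi}(a)$ by the order formulas for these groups.
\end{proof}

Cokernels are invariant under conjugation, so from now on we take $A_c = \bigoplus_{\phi} B_{c, \phi}$ with $B_{c, \phi} \in \cG_{\phi, a_{c,\phi}}$. We call $B_{c,\phi}$ a \emph{block} of colour $c$, degree $\deg \phi$ and multiplicity $a_{c,\phi}$. In the \emph{limit model}, the blocks for all pairs $(c, \phi)$ are independent,
\begin{equation*}
\Prob(a_{c,\phi} = a) = w_{\phi}(a)/W_{\phi}(1),
\end{equation*}
and $B_{c,\phi}$ is Haar-random in $\cG_{\phi, a}$ given $a_{c,\phi} = a$. This is the probability space in Theorem \ref{mainthm1}. Given $D$, let $X_c$ be the direct sum of the blocks of colour $c$ and degree at most $D$, and put $X = (X_1, \dots, X_l)$.

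\begin{lemma} \label{lem23}
\begin{enumerate}
\item For fixed $D$, the joint law of the blocks of degree at most $D$ converges in total variation, as $n \to \infty$, to their law in the limit model.
\item If a monic $f \in \F_p[y]$ has $r$ distinct irreducible factors, then $\Prob(f \mid \Psi_A) \leq 4^r p^{-\deg f}$ for every $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By Lemma \ref{lem22} it is enough to consider the multiplicities, for one colour. That lemma also gives $\prod_{\phi} W_{\phi}(u^d) = \sum_{j} u^j/\eta_j$. Put $\Theta(u) = \prod_{\deg \phi \leq D} W_{\phi}(u^d)^{-1}$, which is entire by (\ref{eqW}). The probability that the factors of $\Psi_A$ of degree at most $D$ have product $f$ is $\eta_n w(f)$ times the coefficient of $u^{n - \deg f}$ in $\Theta(u)\sum_j u^j/\eta_j$. Since $\eta_j$ has a positive limit, this probability tends to $w(f)\Theta(1)$.

(2) We have $w_{\phi}(a+b) \leq 4Q^{-b}w_{\phi}(a)$, because $\prod_{i \geq 1}(1-2^{-i}) > 1/4$. Thus $w(ff') \leq 4^r p^{-\deg f} w(f')$. Now sum over the monic $f'$ of degree $n - \deg f$ and use $\eta_n \leq \eta_{n - \deg f}$.
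\end{proof}

Next we describe a block of multiplicity one and degree $d > 2$. Let $\cO$ be the ring of Witt vectors of $\overline{\F}_p$, with Frobenius $\sigma$ and Teichm\"uller lifts $\langle b \rangle$, and let $\cO_d$ be the subring fixed by $\sigma^d$. In (S), let $\iota(\alpha) = m/\alpha$. Put $G = \sigma^{\Z}$ in (M) and $G = \sigma^{\Z} \times \{1, \iota\}$ in (S). For $\gamma \in G$, denote by $e(\gamma)$ the exponent of $\sigma$ in $\gamma$.

The eigenvalues of the block are distinct modulo $p$, so it is diagonalizable over $\cO$. They form one $G$-orbit, which lies in
$$
\TT := \begin{cases}
\cO_d & \text{in (M)}, \\
\cO_d^{\times} & \text{in (S), split type}, \\
\{ \alpha \in \cO_{2d} : \alpha \sigma^d(\alpha) = m \} & \text{in (S), inert type}.
\end{cases}
$$
An element $\gamma \neq 1$ with $|e(\gamma)| < d$ fixes no point of this orbit. In (S), this is because $\alpha + m/\alpha$ has degree $d$ modulo $p$ and $\alpha^2 \neq m$. The set $\TT$ is a coset of a compact group and so has a Haar probability measure.

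\begin{lemma} \label{lem24}
Let $D \geq 2$. For $1 \leq i \leq r$, fix a colour, a degree $d_i > D$ and a type, and let $\TT_i$ be the corresponding set. Suppose that $\mathcal{S}(X) \subset \TT_1 \times \dots \times \TT_r$ depends measurably on $X$ and always has measure at most $\theta$. Consider the event that there are $r$ distinct blocks of multiplicity one, with the given colours, degrees and types, which have eigenvalues $\alpha_1, \dots, \alpha_r$ with $(\alpha_1, \dots, \alpha_r) \in \mathcal{S}(X)$. This event has probability at most $4^r\theta$.
\end{lemma}

\begin{proof}
First let $B \in \cG_{\phi,1}$ be Haar-random and fix an eigenvalue $\overline{\alpha}$ of $\overline{B}$. We claim that its lift $\alpha$ is Haar-random in the fibre of $\TT$ over $\overline{\alpha}$. The algebra $\F_p[\overline{B}]$ is \'etale and, together with its generator, depends only on $\phi$. Let $\mathcal{E}$ be its \'etale lift to $\Z_p$. There is a unique isomorphism $\psi : \mathcal{E} \to \Z_p[B]$ lifting the identity, and in (S) uniqueness shows that $\psi$ respects the involutions. We may view $\TT$ as $\mathcal{E}$ in (M), and as the set of elements of norm $m$ in $\mathcal{E}$ in (S). The elements of $\cG_{\phi,1}$ which give the same $\psi$ are then exactly the $\psi(\alpha')$ with $\alpha'$ in the fibre. The same description holds modulo every $p^N$, and the claim follows.

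Now fix residues $\overline{\alpha}_1, \dots, \overline{\alpha}_r$ belonging to distinct pairs $(c, \phi)$, with polynomials $\phi_1, \dots, \phi_r$. Restrict to the event that these $r$ blocks have multiplicity one. By Lemma \ref{lem22} and the monotonicity of $\eta_n$, the joint law of $X$ and these blocks on this event is at most $\prod_i w_{\phi_i}(1)$ times a product of probability measures. Its factors are the Haar measures on the $\cG_{\phi_i,1}$ and the law of $X$ when $n$ is decreased, in each colour, by the corresponding $d_i$. The last law does not depend on the residues. We have $w_{\phi_i}(1) \leq 2p^{-d_i}$, and each fibre of $\TT_i$ has measure at least $1/(2p^{d_i})$. Summing over the residues proves the lemma.
\end{proof}

We now introduce generic eigenvalues. Let $z = (z_0, z_1, \dots)$ be a sequence of variables and let $e \geq 0$. In (M), put
$$
\xi_{\sigma^e}(z) := \sum_{i \geq 0} p^i z_i^{p^e}.
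$$
In (S), let $\mu \in 1 + p\Z_p$ satisfy $\mu^2 \langle \overline{m} \rangle = m$, and put
$$
\beta_e := \sum_{i \geq 1} p^{i} z_i^{p^e}, \qquad
\xi_{\sigma^e}(z) := \mu z_0^{p^e} \frac{1 + \beta_e}{1 - \beta_e}, \qquad
\xi_{\sigma^e \iota}(z) := \frac{m}{\xi_{\sigma^e}(z)}.
$$
A Haar-random $\alpha \in \TT$ is obtained from $\xi_1(z)$ by substituting $z_i = \langle b_i \rangle$, where the \emph{digits} $b_i$ are independent and uniform in the following sets.
\begin{itemize}
\item In (M), every $b_i$ lies in $\F_{p^d}$.
\item In the split type of (S), $b_0 \in \F_{p^d}^{\times}$ and $b_i \in \F_{p^d}$ for $i \geq 1$.
\item In the inert type, $b_0^{p^d+1} = \overline{m}$ and $b_i^{p^d} = -b_i$ for $i \geq 1$.
\end{itemize}
Each of these sets has at least $p^d - 1$ elements, and the substitution sends $\xi_{\gamma}(z)$ to $\gamma\alpha$.

We use $k$ disjoint sequences of variables $z^{(1)}, \dots, z^{(k)}$. Let $\cR$ be the completion of the localization of $\cO[z^{(1)}, \dots, z^{(k)}]$ at $(p)$. It is a discrete valuation ring with uniformizer $p$ which contains every $\xi_{\gamma}(z^{(h)})$. The next lemma is the key step. It says that well separated conjugates of one random element behave like independent generic elements.

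\begin{lemma} \label{lem25}
Let $N$ be a square matrix of size at most $H$ over $\cO[t_1, \dots, t_k]$ whose minors have degree at most $\Delta$. Put $L = 4k\Delta$ and let $R$ be an integer with $p^R > L$. Substitute $t_v = \xi_{\gamma_v}(z^{(h_v)})$ for each $v$, where $e(\gamma_v) \geq 0$. For $1 \leq h \leq h_0$, let $e_h = \max\{e(\gamma_v) : h_v = h\}$, and let $E_h \geq 0$ be integers such that
\begin{equation} \label{eqsep}
E_h + e_h + R \leq E_{h+1} \quad (h < h_0), \qquad E_{h_0} + e_{h_0} \leq d - d/k.
\end{equation}
Let $\alpha$ be Haar-random in a set $\TT$ of degree $d$. For every $v$ with $h_v \leq h_0$, replace the value of $t_v$ by $\gamma_v \sigma^{E_{h_v}} \alpha$. The probability that this changes $[\cok N]$, taken over $\cR$, is at most $2HLp^{-d/k}$.
\end{lemma}

\begin{proof}
The class $[\cok N]$ is determined by the least valuations of the minors of each size. We first clear denominators. Put $\delta_v = 1$ in (M). In (S), put $\delta_v = z_0^{p^e}(1 - \beta_e^2)$, where $z = z^{(h_v)}$ and $e = e(\gamma_v)$. Then $\delta_v$ is a unit both before and after the replacement. If $f$ is a minor, then $\tilde f = f \prod_v \delta_v^{\Delta}$ lies in the $p$-adic completion of the polynomial ring, and its valuation is the least valuation of a coefficient. Each $v$ contributes at most $4\Delta p^{e(\gamma_v)}$ to the degree of $\tilde f$ in $z^{(h_v)}$.

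The replacement is the composition of the two substitutions
$$
z_i^{(h)} \mapsto z_i^{p^{E_h}} \quad (h \leq h_0), \qquad z_i \mapsto \langle b_i \rangle,
$$
where $z$ is a new sequence of variables and the $b_i$ are the digits of $\alpha$. Neither substitution decreases valuations. In a monomial of $\tilde f$, the exponent $n_h$ of $z_i^{(h)}$ is at most $Lp^{e_h}$, which is less than $p^{E_{h+1} - E_h}$ for $h < h_0$. Hence $\sum_h n_h p^{E_h}$ determines all the $n_h$. The first substitution is therefore injective on the monomials of $\tilde f$, and it preserves the valuation.

Suppose that this valuation $\nu$ is finite. After the first substitution, $p^{-\nu}\tilde f \bmod p$ is a nonzero polynomial in $z$ and the $z^{(h)}$ with $h > h_0$. Choose a monomial in the latter variables whose coefficient in $\overline{\F}_p[z]$ is nonzero. This coefficient has degree at most $Lp^{d - d/k}$. By the Schwartz--Zippel lemma, it vanishes at $(b_i)$ with probability at most $Lp^{d-d/k}/(p^d - 1) \leq 2Lp^{-d/k}$. When it does not vanish, the valuation of $f$ is unchanged. It remains to apply this to one minor of least valuation for each of the at most $H$ sizes.
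\end{proof}

%---------------------------------------------------------------
\subsection{Proof of Theorem \ref{mainthm1}} \label{Sub22}

Fix a tensor datum $T$ of order $k$. For an integer $D$, put
$$
H = D^{2k}, \qquad \Delta = H \max(1, \deg P), \qquad L = 4k\Delta,
$$
and let $R$ be the least integer with $p^R > L$. Since $R = O(\log D)$, we may assume that $D > 2kR$. A block of positive multiplicity and degree greater than $D$ is called \emph{large}. Let $r_c$ be the size of the matrix $X_c$. All estimates in Steps 1--3 are uniform in $n$.

\medskip
\noindent \textit{Step 1: Decomposition of the operator.}
By Lemma \ref{lem23}(2), the probability that some large block has multiplicity at least $2$ is at most $4l\sum_{d > D} p^{-d}$. The same lemma gives
$$
\E(r_c) \leq \rho \sum_{d \leq D} d \cdot \frac{p^d}{d} \sum_{a \geq 1} 4p^{-ad} \leq 16D.
$$
Therefore, outside an event of probability $O(1/D)$,
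\begin{equation} \label{eqgood}
\text{every large block has multiplicity one, and } r_c \leq D^2 \text{ for every } c.
\end{equation}
Assume (\ref{eqgood}). Let $\Omega_c \subset \cO$ be the set of eigenvalues of the large blocks of colour $c$, so that $|\Omega_c| = \rho n - r_c$. Over $\cO$, the matrix $A_c$ is conjugate to the direct sum of $X_c$ and the diagonal matrix with entries $\Omega_c$.

Let $j = (j_1, \dots, j_s)$ with $0 \leq j_i \leq k_i$. Regard the first $j_i$ variables of the $i$-th group as scalars, and let $I_j$ be the set of all these variables. The polynomial $P$ is symmetric in the remaining variables of each group. Evaluating those variables at $X$ gives an operator on $\bigotimes_i \cF_i^{k_i - j_i}(\Z_p^{r_{c_i}})$, which we view as a matrix
$$
N_j = N_j\big((t_v)_{v \in I_j}\big)
$$
with polynomial entries. It has size at most $H$, and its minors have degree at most $\Delta$.

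By a \emph{tuple} we mean a family $\boldsymbol{\alpha} = (\alpha_v)_{v \in I_j}$, where $\alpha_v \in \Omega_c$ if $v$ has colour $c$. The formula for exterior and symmetric powers of a direct sum shows that, over $\cO$,
\begin{equation} \label{eqdec}
P[\mathbf{A}] \cong \bigoplus_j \bigoplus_{\boldsymbol{\alpha}} N_j(\boldsymbol{\alpha}).
\end{equation}
Here $\boldsymbol{\alpha}$ runs over the tuples without repetition inside an exterior group, up to permutations within the groups.

\medskip
\noindent \textit{Step 2: Patterns.}
A \emph{short relation} is a triple $(v, v', \gamma)$, where $v \neq v'$ are variables in $I_j$ of the same colour and $\gamma \in G$ satisfies $|e(\gamma)| \leq R$. A tuple satisfies this relation if $\alpha_{v'} = \gamma\alpha_v$. A \emph{pattern} is the set of all short relations satisfied by some family, indexed by $I_j$, of points in a free $G$-set. A set of short relations defines a graph on $I_j$, whose components we call \emph{clusters}. There are finitely many patterns.

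The short relations of a tuple $\boldsymbol{\alpha}$ form a pattern. Indeed, using a spanning tree, we can write the entries in a cluster as $\alpha_v = \gamma_v\alpha$ with $|e(\gamma_v) - e(\gamma_{v'})| \leq (k-1)R$. Since $kR < D$, a short relation $\alpha_{v'} = \gamma\alpha_v$ within the cluster holds exactly when $\gamma_{v'} = \gamma\gamma_v$ in $G$.

It follows that a given set of short relations is satisfied by no tuple if it has no solution in $G$. If it has a solution in $G$, then it is satisfied by exactly $\prod |\Omega_c|$ tuples, with one factor for each cluster. By inclusion and exclusion, the number of tuples with pattern $\pi$ is
$$
f_{\pi}(|\Omega_1|, \dots, |\Omega_l|)
$$
for a polynomial $f_{\pi}$ of degree at most $k$. This polynomial does not depend on the number or the degrees of the large blocks. Put $\omega_{\pi} = 0$ if $\pi$ forces a repetition inside an exterior group. Otherwise, let $1/\omega_{\pi}$ be the number of distinct rearrangements, within the groups, of a tuple with pattern $\pi$. This number depends only on $\pi$.

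We attach a generic tuple $\boldsymbol{\xi}^{\pi}$ to each pattern $\pi$. Solve the relations of the $h$-th cluster by elements $\gamma_v \in G$ with $\min_v e(\gamma_v) = 0$, and put $\xi^{\pi}_v = \xi_{\gamma_v}(z^{(h)})$. The solution is unique in (M), and unique up to multiplication by $\iota$ in (S). That change is induced by the automorphism of $\cR$ given by $z_0^{(h)} \mapsto \langle \overline{m} \rangle/z_0^{(h)}$ and $z_i^{(h)} \mapsto -z_i^{(h)}$ for $i \geq 1$. Hence $[\cok N_j(\boldsymbol{\xi}^{\pi})]$ is well defined. We set
\begin{equation} \label{eqY}
Y_T^{(D)}(x) := \sum_{j} \sum_{\pi} \omega_{\pi} \, f_{\pi}(\rho x - r_1, \dots, \rho x - r_l) \, [\cok N_j(\boldsymbol{\xi}^{\pi})] \in K[x].
\end{equation}
This is a function of $X$ alone. It is defined whether or not (\ref{eqgood}) holds, and it is also defined in the limit model.

\medskip
\noindent \textit{Step 3: Every tuple is generic.}
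We claim that, outside an event whose probability tends to $0$ as $D \to \infty$,
\begin{equation} \label{eqgen}
[\cok N_j(\boldsymbol{\alpha})] = [\cok N_j(\boldsymbol{\xi}^{\pi})]
\end{equation}
for all $j$, all $\pi$ and all tuples $\boldsymbol{\alpha}$ with pattern $\pi$. The number of tuples grows with $n$, so a direct union bound would not be uniform. Instead we pass from $\boldsymbol{\xi}^{\pi}$ to $\boldsymbol{\alpha}$ one block at a time, in nondecreasing order of degree.

Consider the entries of $\boldsymbol{\alpha}$ which come from one block of degree $d$. Modulo $\iota$, they are at most $k$ points on a cycle of length $d$, so some gap between consecutive points has length at least $d/k > R$. Take as a base eigenvalue the entry $\alpha$ just after this gap. All the entries from the block then have the form $\gamma\alpha$ with $0 \leq e(\gamma) \leq d - d/k$, and different clusters occupy intervals of exponents at distance greater than $R$ from each other. Thus (\ref{eqsep}) holds, where $E_h$ is the least exponent in the $h$-th cluster. Replacing the generic values of these clusters by their actual values is therefore a replacement of the kind considered in Lemma \ref{lem25}.

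Suppose that (\ref{eqgen}) fails. Then the class of the cokernel changes at some step, say at the $r$-th block. Let $D < d_1 \leq \dots \leq d_r = d$ be the degrees of the first $r$ blocks and let $\alpha_1, \dots, \alpha_r$ be their base eigenvalues. Apart from $X$ and these eigenvalues, the step is described by the following data:
\begin{itemize}
\item $j$, $r$, and the colours, degrees and types of the $r$ blocks;
\item for each variable belonging to one of these blocks, the index of the block and an element $\gamma$ with $0 \leq e(\gamma) < d$;
\item for each other variable, which still has a generic value, the index of its cluster and an element $\gamma$ with $0 \leq e(\gamma) \leq kR < d$.
\end{itemize}
For given $d$ there are $O(d^{2k})$ choices of such data. In particular, the later blocks do not enter this count.

Fix the data. Let $\mathcal{S}(X)$ be the set of $(\alpha_1, \dots, \alpha_r) \in \TT_1 \times \dots \times \TT_r$ for which the step changes the class, and let it be empty if some $r_c > D^2$. Apply Lemma \ref{lem25} to $\alpha_r$, with $X$ and $\alpha_1, \dots, \alpha_{r-1}$ fixed. It shows that $\mathcal{S}(X)$ has measure at most $2HLp^{-d/k} = O(d^{4k}p^{-d/k})$. By Lemma \ref{lem24}, the probability that (\ref{eqgood}) holds and (\ref{eqgen}) fails for some tuple is
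$$
O\Big( \sum_{d > D} d^{6k} p^{-d/k} \Big).
$$
This proves the claim. Together with (\ref{eqdec}) and (\ref{eqY}), it gives numbers $\varepsilon_D \to 0$ such that
\begin{equation} \label{eqapprox}
\Prob\big( [\cok_T(\mathbf{A})] \neq Y_T^{(D)}(n) \big) \leq \varepsilon_D \quad \text{for every } n.
\end{equation}

\medskip
\noindent \textit{Step 4: Passage to the limit.}
Fix $D < D'$. By (\ref{eqapprox}) and Lemma \ref{lem23}(1), in the limit model we have
$$
\limsup_{n \to \infty} \Prob\big( Y_T^{(D)}(n) \neq Y_T^{(D')}(n) \big) \leq \varepsilon_D + \varepsilon_{D'}.
$$
Two different polynomials differ at all large integers, so Fatou's lemma gives $\Prob(Y_T^{(D)} \neq Y_T^{(D')}) \leq \varepsilon_D + \varepsilon_{D'}$. Choose a sequence of values of $D$ with $\sum \varepsilon_D < \infty$. By the Borel--Cantelli lemma, $Y_T^{(D)}$ is almost surely eventually constant along this sequence. Its eventual value $Y_T$ satisfies $\Prob(Y_T \neq Y_T^{(D)}) \leq \varepsilon_D$ for all large $D$.

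For finitely many tensor data we use the same $D$. The joint law of the polynomials $Y_{T_i}^{(D)}$ converges in total variation by Lemma \ref{lem23}(1). Hence the upper limit of the distance in the theorem is at most twice the sum of the corresponding numbers $\varepsilon_D$. Letting $D \to \infty$ completes the proof. \hfill $\square$

%---------------------------------------------------------------
\section{Convergence and resonance} \label{Sec3}

We call a tensor datum \emph{resonant} if $P \bmod p$ becomes the zero polynomial in $z$ under a substitution of the following kind.
\begin{itemize}
\item The variables in a nonempty set $I$, all of the same colour, are replaced by powers $z^{p^{e_v}}$ with $e_v \geq 0$. Two variables of $I$ in the same exterior group receive different exponents.
\item Every other variable is replaced by a constant $\zeta_v \in \overline{\F}_p$.
\end{itemize}

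\begin{theorem} \label{mainthm2}
Consider the model (M). If $T$ is not resonant, then $Y_T$ is almost surely a constant polynomial, so $\cok_T(\mathbf{A})$ converges in distribution. If $T$ is resonant of order $k$, then
$$
\liminf_{n \to \infty} \Prob\Big( \dim_{\F_p} \big( \cok_T(\mathbf{A}) \otimes \F_p \big) \geq \frac{n}{2k} \Big) > 0,
$$
so the distributions of $\cok_T(\mathbf{A})$ are not tight.
\end{theorem}

\begin{proof}
Suppose that $T$ is not resonant, and consider a term of (\ref{eqY}) with $j \neq 0$ and $\omega_{\pi} \neq 0$. Every eigenvalue of $N_j(\boldsymbol{\xi}^{\pi}) \bmod p$ is a value of $P \bmod p$, at a point where the variables of the $h$-th cluster are powers $(z_0^{(h)})^{p^e}$ and the remaining variables are eigenvalues of the $\overline{X}_c$. If this value were zero, then setting $z_0^{(h)} = 0$ for $h \geq 2$ would show that $T$ is resonant. Thus $N_j(\boldsymbol{\xi}^{\pi})$ is invertible over $\cR$, and
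\begin{equation} \label{eqconst}
Y_T^{(D)} = [\cok_T(X)].
\end{equation}
Hence $Y_T$ is constant.

Now suppose that $T$ is resonant, and let $c$ be the colour of $I$. By Lemma \ref{lem23}(1), there is $\epsilon > 0$ such that the following holds with probability at least $2\epsilon$ for large $n$: every $\zeta_v$ is an eigenvalue of multiplicity at least $k$ of each of $\overline{A}_1, \dots, \overline{A}_l$. Choose $D$ greater than all the $e_v$ and all the degrees of the $\zeta_v$, and so large that (\ref{eqgood}) fails with probability at most $\epsilon$.

When both events hold, $\overline{A}_c$ has at least $n - D^2$ distinct eigenvalues $\alpha$ of degree greater than $D$. Decompose $\bigotimes_i \cF_i^{k_i}(V \otimes \overline{\F}_p)$ using the generalized eigenspaces of the matrices. For each such $\alpha$, the values $\alpha^{p^{e_v}}$ and $\zeta_v$ index a nonzero summand on which $P[\mathbf{A}]$ is nilpotent. A summand arises from at most $k$ values of $\alpha$. Therefore the corank of $P[\mathbf{A}] \bmod p$ is at least $(n - D^2)/k$ with probability at least $\epsilon$.
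\end{proof}

\begin{example} \label{ex32}
Take one matrix in the model (M).
\begin{enumerate}
\item Let $P = t_1^p - t_2$ on $V \otimes V$. The only pattern with $j \neq 0$ which contributes to (\ref{eqY}) is given by $\alpha_2 = \sigma\alpha_1$. Since $\xi_1^p - \xi_{\sigma} \equiv -pz_1^p \pmod{p^2}$, the polynomial $Y_T - x[\Z/p]$ is constant.
\item Let $P = t_1 - t_2$ on $V \otimes V$. In the same way, $Y_T - x[\Z_p]$ is constant. Hence the torsion subgroup of $\cok(A \otimes I - I \otimes A)$ converges in distribution.
\item The datum $P = (t_1 - t_2)^2$ on $\Lambda^2V$ is not resonant. Hence the valuation of the discriminant of the whole characteristic polynomial of $A$ converges in distribution.
\end{enumerate}
\end{example}

\begin{example} \label{ex33}
Take two independent matrices, and consider $A_1 \otimes I - I \otimes A_2$ in (M) or $A_1 \otimes A_2 - m$ in (S). Variables of different colours lie in different clusters, so (\ref{eqconst}) holds in both cases. Two blocks $B_{1,\phi}$ and $B_{2,\phi'}$ of positive multiplicity contribute to the cokernel exactly when $\phi = \phi'$, and then they contribute at least $d$ to its $p$-rank. If $M$ denotes the limiting cokernel, we obtain
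\begin{equation} \label{eqprod}
\Prob(M = 0) = \prod_{\phi} \Big( 1 - \big(1 - W_{\phi}(1)^{-1}\big)^2 \Big).
\end{equation}
Since $W_{\phi}(1) \geq 1 + 1/(Q+1)$ and $\sum_{\phi} Q^{-1} = \infty$, we also obtain
$$
\E\,|M/pM| \geq \prod_{\phi} \Big( 1 + \frac{Q-1}{(Q+2)^2} \Big) = \infty.
$$
Thus even the expected number of surjections from $M$ to $\Z/p$ is infinite.
\end{example}

%---------------------------------------------------------------
\section{Brauer groups and higher cohomology} \label{Sec4}

In this section $p$ is odd, and we use the model (S) with $n = g$. Let $C$ be the smooth projective curve $y^2 = f(t)$, where $f$ is a uniformly random monic squarefree polynomial of degree $2g+1$ over $\F_q$. Let $J$ be its Jacobian and let $C'$ be an independent copy of $C$. The symbol $\lim_q$ denotes the limit along any sequence of odd prime powers $q \to \infty$ which converges to $m$ in $\Z_p$.

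Denote by $Y_{k,i}$ the polynomial $Y_T$ for the operator $\Lambda^kA - m^i$, which corresponds to $P = t_1 \cdots t_k - m^i$. Let $Y_{k,i}^{\tors}$ be obtained from it by deleting the coordinate of $[\Z_p]$.

\begin{theorem} \label{mainthm3}
Let $\mathcal{I}$ be a finite set of pairs of integers $(k,i)$ with $k \geq 1$. If $k$ is even and $k \neq 2i$, assume that $m^{k/2} \neq m^i$. Then
\begin{equation} \label{eqarith}
\lim_{g \to \infty} \lim_q \, \dTV \Big( \big( [H^{k+1}(J, \Z_p(i))_{\tors}] \big)_{(k,i) \in \mathcal{I}}, \, \big( Y_{k,i}^{\tors}(g) \big)_{(k,i) \in \mathcal{I}} \Big) = 0.
\end{equation}
In the same limit, the following hold.
\begin{enumerate}
\item $\Br(J)[p^{\infty}]$ converges in distribution to a random finite abelian $p$-group $\cB$.
\item $\Br(C \times C')[p^{\infty}]$ converges in distribution to the group $M$ of Example \ref{ex33}. In particular, it is trivial with limiting probability (\ref{eqprod}).
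\item $[H^4(J, \Z_p(2))_{\tors}] - g\,[\Pic^0(C)[p^{\infty}]]$ converges in distribution.
\end{enumerate}
\end{theorem}

Let $F$ be the geometric Frobenius on $H^1(C_{\overline{\F}_q}, \Z_p) \cong \Z_p^{2g}$. It is a symplectic similitude with multiplier $q$. The geometric monodromy group of our family is $\Sp_{2g}(\Z_p)$, by a theorem of J.-K. Yu (see \cite{AP07}). The Chebotarev theorem of Katz and Sarnak \cite[Theorem 9.7.13]{KS99} therefore gives the following, as in \cite{Ach06}.

\begin{proposition} \label{prop42}
Fix $g, N \geq 1$. As $q \to \infty$ through odd prime powers congruent to $m$ modulo $p^N$, the law of the conjugacy class of $F \bmod p^N$ tends to that of a uniformly random element of $\GSp_{2g}^{(m)}(\Z/p^N)$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{mainthm3}]
The Hochschild--Serre spectral sequence gives
$$
0 \to \cok(\Lambda^kF - q^i) \to H^{k+1}(J, \Z_p(i)) \to \ker(\Lambda^{k+1}F - q^i) \to 0.
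$$
The last term is free, so the first two terms have the same torsion. In particular, $\Pic^0(C)[p^{\infty}] \cong \cok(F - q)$.

By Tate's theorem \cite{Tat66}, the Tate conjecture for divisors holds for $J$ and for $C \times C'$, so the $p$-parts of their Brauer groups are finite. The Kummer sequence then identifies these $p$-parts with the torsion of $H^3(-, \Z_p(1))$. Using the K\"unneth formula for the product, we get
\begin{equation} \label{eqBr}
\Br(J)[p^{\infty}] \cong \cok(\Lambda^2F - q)_{\tors}, \qquad \Br(C \times C')[p^{\infty}] \cong \cok(F \otimes F' - q)_{\tors}.
\end{equation}

For $A \in \GSp_{2g}(\Z_p)$ with multiplier $m(A)$, consider $\Lambda^kA - m(A)^i$. Its cokernel is locally constant, up to isomorphism, on the open set where its rank over $\Q_p$ is maximal. We claim that this set contains almost every element of $\cG_g$. On a diagonal element of $\cG_g$ with entries $\alpha_v$ and $m/\alpha_v$, the eigenvalues of $\Lambda^kA$ are nonconstant Laurent monomials in the $\alpha_v$, except for $\binom{g}{k/2}$ copies of $m^{k/2}$ when $k$ is even. If $k \neq 2i$, a generic diagonal element therefore gives corank $0$. If $k = 2i$, it gives corank $\binom{g}{i}$. In that case every similitude gives corank at least $\binom{g}{i}$, because this is true for the semisimple ones, which are Zariski dense. So the maximal rank is attained on $\cG_g$. A proper Zariski closed subset of $\cG_g$ has measure zero, and the claim follows. The same argument applies to $A \otimes A' - m(A)$ for pairs with equal multiplier, where the generic corank is $0$.

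By Proposition \ref{prop42} and this local constancy, for fixed $g$ the joint law of the cokernels attached to $F$ and $F'$ tends to the corresponding law in the model (S). Now (\ref{eqarith}) follows from Theorem \ref{mainthm1}, and (2) follows from (\ref{eqBr}) and Example \ref{ex33}.

It remains to compute (\ref{eqY}) for $\Lambda^kA - m^i$. Here $N_j(\boldsymbol{\xi}^{\pi}) = (\prod_v \xi_v^{\pi})\Lambda^{k-j}X - m^i$. Modulo $p$, the product $\prod_v \xi_v^{\pi}$ is a constant times a Laurent monomial in the $z_0^{(h)}$. If this monomial is not $1$, the matrix is invertible over $\cR$. The exponent of $z_0^{(h)}$ is a sum of distinct numbers of the form $\pm p^e$, and such a sum vanishes only if its terms cancel in pairs. Hence only the tuples which are unions of pairs $\{\alpha, m/\alpha\}$ contribute. If $X$ has size $2g_0$, this gives
\begin{equation} \label{eqext}
Y_{k,i}^{(D)}(x) = \sum_{0 \leq a \leq k/2} \binom{x - g_0}{a} \, [\cok(\Lambda^{k-2a}X - m^{i-a})].
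\end{equation}
It follows that $Y_{2,1} - x[\Z_p]$ and $Y_{3,2} - xY_{1,1}$ are constant polynomials. This proves (1) and (3).
\end{proof}

Finally we compute the basic statistics of $\cB$. Put
$$
\kappa_{\phi} := 1 + \frac{Q}{(Q-1)^2}, \qquad 1 + \frac{Q}{Q^2-1}, \qquad \frac{Q}{Q-1} + \frac{1}{Q^3-Q}
$$
for $\phi$ split, inert and ramified respectively.

\begin{theorem} \label{mainthm4}
\begin{enumerate}
\item For every $g \geq 1$, we have $\lim_q \E\,|\Br(J)[p]| = \sum_{\lambda} p^{\ell(\lambda) - g}$, where $\lambda$ runs over the partitions of $g$ and $\ell(\lambda)$ is the number of parts. Moreover,
$$
\lim_{g \to \infty} \lim_q \E\,|\Br(J)[p]| = \E\,|\cB[p]| = \prod_{i=1}^{\infty} (1-p^{-i})^{-1}.
$$
\item $\E\,|\cB[p]|^{\nu} = \infty$ for every real $\nu > 1$.
\item $\Prob(\cB = 0) = \prod_{\phi} \kappa_{\phi}/W_{\phi}(1)$.
\end{enumerate}
\end{theorem}

\begin{proof}
For $A \in \cG_g$, put $\ex(A) := \dim_{\F_p} \ker(\Lambda^2\overline{A} - m) - g$. We have seen that $\cok(\Lambda^2A - m)$ has rank at least $g$, with equality almost surely. Thus $\ex(A) \geq 0$, and almost surely $\ex(A)$ is the $p$-rank of the torsion subgroup. The function $\ex$ is additive over the blocks, since eigenvalues from different blocks cannot have product $m$ modulo $p$. By (\ref{eqBr}) and (\ref{eqext}),
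\begin{equation} \label{eqex}
\lim_q \E\,|\Br(J)[p]| = S_g := \E\big(p^{\ex(A)}\big), \qquad \dim_{\F_p}\cB[p] = \sum_{\phi} \ex(B_{\phi}),
\end{equation}
where the $B_{\phi}$ are the independent blocks of the limit model. For the first equality, note that $|\Br(J)[p]|$ is bounded for fixed $g$.

(1) Identify $\Lambda^2\F_p^{2g}$ with the space of self-adjoint operators. Then $m^{-1}\Lambda^2\overline{A}$ becomes conjugation by $\overline{A}$. By Burnside's lemma for a coset, $p^gS_g$ is the number of $\Sp_{2g}(\F_p)$-orbits of self-adjoint operators which are preserved by the similitudes with multiplier $m$. By the classification of pairs of alternating forms \cite{Sch76}, every self-adjoint operator has the form $B \oplus B^{\mathsf{T}}$ in some symplectic basis. The similarity class of $B \in \M_g(\F_p)$ determines the orbit, and it is determined by the similarity class of the operator. Hence all orbits are preserved, and their number is the number $\sum_{\lambda} p^{\ell(\lambda)}$ of similarity classes in $\M_g(\F_p)$. Subtracting $1$ from every part of $\lambda$ shows that $S_g$ increases to
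$$
S_{\infty} := \sum_{\text{all partitions } \lambda} p^{-|\lambda|} = \prod_{i \geq 1}(1-p^{-i})^{-1}.
$$

To see that no mass escapes, put $U_{\phi}(u) = \sum_a w_{\phi}(a) \, \E_{B \in \cG_{\phi,a}}(p^{\ex(B)}) \, u^a$. By Lemma \ref{lem22},
\begin{equation} \label{eqAbel}
(1-u)\sum_{g \geq 0} S_gu^g = \prod_{\phi} \frac{U_{\phi}(u^d)}{W_{\phi}(u^d)} \qquad (0 < u < 1).
\end{equation}
The left side tends to $S_{\infty}$ as $u \to 1$, and every factor on the right is at least $1$. Hence $\prod_{\phi} U_{\phi}(1)/W_{\phi}(1) \leq S_{\infty}$. Since $1 \leq W_{\phi}(1) \leq 4$, it follows that $\sum_{\phi} (U_{\phi}(1) - W_{\phi}(1)) < \infty$. The series $U_{\phi} - W_{\phi}$ has nonnegative coefficients, so each factor in (\ref{eqAbel}) is at most $1 + U_{\phi}(1) - W_{\phi}(1)$. Dominated convergence now gives $S_{\infty} = \prod_{\phi} U_{\phi}(1)/W_{\phi}(1)$, which is $\E\,|\cB[p]|$ by (\ref{eqex}).

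(2) Let $B \in \cG_{\phi,a}$, and let $\lambda$ be the Jordan type of the unipotent part of $\overline{B}$ in the group $Z$ from the proof of Lemma \ref{lem22}. Suppose that $\phi$ is not ramified, so that $|\lambda| = a$. Over $\overline{\F}_p$, the space is a sum of $d$ dual pairs of generalized eigenspaces. Each pair contributes to the kernel the commutant of a unipotent matrix of type $\lambda$. Thus
\begin{equation} \label{eqex1}
\ex(B) = d\Big( \sum_{i,j} \min(\lambda_i, \lambda_j) - a \Big).
\end{equation}
Fix one such $\phi$. In the limit model, the probability that $a_{\phi} = a$ and $\overline{B}_{\phi}$ is semisimple equals $1/(|Z|W_{\phi}(1))$, which is at least $Q^{-a^2}/8$. On this event $p^{\ex(B_{\phi})} = Q^{a^2-a}$. Hence $\E\,|\cB[p]|^{\nu} \geq Q^{\nu(a^2-a)-a^2}/8$ for every $a$, which proves (2).

(3) If $\phi$ is not ramified and $a \geq 1$, then (\ref{eqex1}) vanishes exactly for $\lambda = (a)$. If $\phi$ is ramified, then $|\lambda| = 2a$. In odd characteristic, a unipotent Jordan block of size $b$ has a fixed space of dimension $\lfloor b/2 \rfloor$ on the exterior square. Therefore
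$$
\ex(B) = d\Big( \sum_i \lfloor \lambda_i/2 \rfloor + \sum_{i<j} \min(\lambda_i, \lambda_j) - a \Big).
$$
For $a \geq 1$, this vanishes exactly for $\lambda = (2a)$ and $\lambda = (1,1)$.

By the proof of Lemma \ref{lem22}, the probability of a given type in the limit model is $W_{\phi}(1)^{-1}$ times the proportion of the elements of $Z$ which are unipotent of that type. For $a \geq 1$, the proportions of regular unipotent elements in $\GL_a(\F_Q)$, $\mathrm{U}_a(\F_Q)$ and $\Sp_{2a}(\F_Q)$ are
$$
\frac{1}{Q^{a-1}(Q-1)}, \qquad \frac{1}{Q^{a-1}(Q+1)}, \qquad \frac{1}{Q^a}
$$
by \cite[Proposition 5.1.9]{Car85}. The identity of $\Sp_2(\F_Q)$ has proportion $1/(Q^3-Q)$. Summing over $a$, including $a = 0$, we get $\Prob(\ex(B_{\phi}) = 0) = \kappa_{\phi}/W_{\phi}(1)$. The assertion now follows from (\ref{eqex}).
\end{proof}

%---------------------------------------------------------------
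\end{document}
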